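# Cubic Gauss sums, binary quadratic forms and governing fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\equiv1\pmod 3$ be a prime, $4p=L^2+27M^2$ with $L\equiv1\pmod 3$, and $S_p=\sum_{x=1}^pe^{2\pi ix^3/p}$. Gauss showed that $S_p$ is a root of $x^3-3px-pL$, and Kummer asked which root it is. We prove that this is not decided by the Frobenius class of $p$ in any number field, abelian or not. Every rule of that kind fails on a set of primes whose counting function is not $o(X^{5/6}/\log X)$. Hence Kummer's problem cannot be solved by finitely many congruences for representations of $p$ by binary quadratic forms, for powers $q^{[p/n]}$, or for Lucas sequences. No Riemann hypothesis is assumed. We also give a simpler result for octic and higher Gauss sums.

## 1. Introduction

Write $\omega=e^{2\pi i/3}$, let $\mu_n$ be the group of $n$-th roots of unity, and let $[x]$ be the integer part of $x$. For integers $b,c$ with $c(b^2-4c)\ne0$, the Lucas sequences are
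$$U_k(b,c)=\frac{\alpha^k-\alpha'^k}{\alpha-\alpha'},\qquad V_k(b,c)=\alpha^k+\alpha'^k,$$
where $\alpha,\alpha'$ are the roots of $x^2-bx+c$.

Following Serre [Se], a function $f$ on the primes of a number field $F$ is *Frobenian* if there is a finite Galois extension $N/F$ such that, with finitely many exceptions, $f(\mathfrak p)$ depends only on the Frobenius class of $\mathfrak p$ in $\mathrm{Gal}(N/F)$. Then $N$ is called a *governing field* for $f$. We call a set of primes *negligible* if it has $o(X^{5/6}/\log X)$ members of norm at most $X$.

Many problems of cyclotomy ask for a root of unity that an equation leaves undetermined. In [S], Sun finds the roots of unity in $q^{[p/8]}$ and $U_{(p-1)/4}\pmod p$ from the representations $p=c^2+d^2=x^2+qy^2$, under a coprimality condition. This continues work of E. Lehmer, Hudson and Williams. It is natural to ask how far such criteria can reach.

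The classical test case is Kummer's problem [K]. The polynomial $x^3-3px-pL$ has one root in each of the intervals
$$(\sqrt p,2\sqrt p),\qquad(-\sqrt p,\sqrt p),\qquad(-2\sqrt p,-\sqrt p).$$
The position of $S_p$ therefore divides the primes $p\equiv1\pmod3$ into three *Kummer classes*. The search for a law describing them is discussed by Hasse [Ha], E. Lehmer [L] and Cassels [C]. Matthews [M] proved a formula for the Gauss sum, but it involves a product of $(p-1)/3$ factors.

Heath-Brown and Patterson [HP] proved that each class has relative density $1/3$. Their method rests on metaplectic forms over $\mathbb Q(\omega)$, which can be twisted by Hecke characters. No such theory is available for twists by general Artin representations. Heath-Brown [HB] bounded the sum of the normalized Gauss sums over primes by $X^{5/6+\epsilon}$. Patterson's conjectured main term, of order $X^{5/6}/\log X$, was obtained in smoothed form under the generalized Riemann hypothesis by Dunn and Radziwiłł [DR], and unconditionally in the recent preprint [O].

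The closest nonexistence theorem we know concerns a conjecture of Cohn and Lagarias [CL]. Koymans and Milovic [KM] showed that the $16$-rank of the class group of $\mathbb Q(\sqrt{-p})$ has no governing field, assuming a conjecture on short character sums.

Our main results are as follows.

**(1.1)** The Kummer classes have no governing field, even after a negligible set of primes is discarded.

**(1.2)** Take finitely many congruence conditions on $p$, on the solutions of equations $p=ax^2+bxy+cy^2$, and on polynomials in numbers $q^{[p/n]}$, $U_{[p/n]}$, $V_{[p/n]}$ modulo $p$. These conditions do not determine the Kummer class of $p$.

**(1.3)** If $\varphi(n)>2$, and in particular if $n=8$, the quotient of a Gauss sum of order $n$ by the principal $n$-th root of its $n$-th power is not Frobenian.

The proof of (1.1) uses the theorems of [HB] and [O], stated as Lemmas 2.2 and 2.3. If a governing field existed, Patterson's main term would have to come from zeros of $L$-functions. Such zeros cannot at present be excluded, since the known zero-free half-planes stop to the right of $5/6$ (see [Li]). We use instead the fact that zeros have integral multiplicities. It forces the Fourier coefficients of the bias, viewed as a function of the argument of the prime, into a finitely generated ring. On the other hand, taking a cube root gives those coefficients denominators of the form $3j\pm1$, and this is a contradiction.

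The corresponding question for the sign of the quartic Gauss sum is not settled here. Remark 3.1 describes the limits of the method.

## 2. Basic lemmas

Put $\beta=5/6$ and $K=\mathbb Q(\omega)$. Let $\mathcal P$ be the set of $\varpi\in\mathbb Z[\omega]$ such that $\varpi\equiv1\pmod3$ and $p=\varpi\bar\varpi$ is a rational prime. For $\varpi\in\mathcal P$ define $\theta=\theta(\varpi)$ by
$$-\varpi=\sqrt p\,e^{i\theta},\qquad 0<|\theta|<\pi,$$
and put
$$G(\varpi)=\frac1{\sqrt p}\sum_{x\bmod\varpi}\Big(\frac x\varpi\Big)_3e^{2\pi i\,\mathrm{Tr}(x/\varpi)}.$$
Sums over $\varpi$ run over $\mathcal P$ in order of increasing $p$.

**Lemma 2.1** (classical; see [DR, Section 1.2]). *For $\varpi\in\mathcal P$ we have $G(\varpi)^3=e^{i\theta}$ and $S_p=2\sqrt p\,\operatorname{Re}G(\varpi)$.*

Thus
$$G(\varpi)=\varepsilon(\varpi)e^{i\theta/3}\quad\text{with}\quad\varepsilon(\varpi)\in\mu_3.\tag{2.1}$$

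The sources of the next two lemmas also sum over the inert primes. These contribute $O(X^{1/2})$, and we omit them.

**Lemma 2.2** ([HB, Theorem 1]). *For every $\epsilon>0$, uniformly in $k\in\mathbb Z$ and $X\ge2$,*
$$\sum_{p\le X}G(\varpi)e^{ik\theta}\log p\ll_\epsilon X^{5/6+\epsilon}+|k|X^{3/4+\epsilon}.$$

**Lemma 2.3** ([O]). *Let $c_*=(2\pi)^{2/3}/(3\Gamma(2/3))$. As $X\to\infty$,*
$$\sum_{p\le X}G(\varpi)\sim\frac65c_*\frac{X^{5/6}}{\log X},$$
*and for each fixed integer $k\ne0$,*
$$\sum_{p\le X}G(\varpi)e^{ik\theta}=o\Big(\frac{X^{5/6}}{\log X}\Big).$$

We need no uniformity in $k$ in Lemma 2.3, and of $c_*$ we use only that it is positive.

Let $W$ be the space of continuous $2\pi$-periodic functions $\phi(\theta)=\sum_k\hat\phi(k)e^{ik\theta}$ for which
$$\|\phi\|=\sum_k(1+|k|)\,|\hat\phi(k)|<\infty.$$
We have $\|\phi\psi\|\le\|\phi\|\,\|\psi\|$ and $\|\bar\phi\|=\|\phi\|$. Trigonometric polynomials are dense in $W$, and every periodic function of class $C^3$ lies in $W$. Write $e_j(\theta)=e^{ij\theta}$.

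**Lemma 2.4.** *For $\phi\in W$ the series $\sum_\varpi G(\varpi)\phi(\theta)p^{-s}\log p$ converges, and is holomorphic, for $\operatorname{Re}s>\beta$. For each real $s>\beta$,*
$$A_s(\phi)=(s-\beta)\sum_\varpi G(\varpi)\phi(\theta)\frac{\log p}{p^s}$$
*is a continuous linear functional on $W$. If $\phi$ is a trigonometric polynomial, then*
$$\lim_{s\downarrow\beta}A_s(\phi)=c_*\hat\phi(0).$$

*Proof.* Put $T(X)=\sum_{p\le X}G(\varpi)\phi(\theta)\log p$. Lemma 2.2 gives $T(X)\ll_\epsilon\|\phi\|X^{\beta+\epsilon}$. By partial summation the series converges to
$$s\int_1^\infty T(X)X^{-s-1}\,dX$$
for $\operatorname{Re}s>\beta$. This proves the first two assertions.

For a trigonometric polynomial, Lemma 2.3 and partial summation give
$$T(X)=\big(\beta^{-1}c_*\hat\phi(0)+o(1)\big)X^\beta.$$
Substituting this in the integral gives the limit. ∎

**Lemma 2.5.** *Let $f$ be a complex-valued Frobenian function on the primes of $K$, and let $P$ be a trigonometric polynomial. For $j\in\mathbb Z$ and $\operatorname{Re}s>1$ put*
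$$E_j(s)=\sum_\varpi f(\varpi)P(\theta)e^{ij\theta}\frac{\log p}{p^s}.$$

(i) *Each $E_j$ continues meromorphically to $\operatorname{Re}s>1/2$ with at most simple poles. The residues of all the $E_j$ lie in one finitely generated subring of $\mathbb C$.*

(ii) *If no $E_j$ has a pole in $\operatorname{Re}s>\beta$, then*
$$(s-\beta)E_j(s)\ll\log(|j|+2)$$
*uniformly for $j\in\mathbb Z$ and $\beta<s\le9/10$.*

*Proof.* Let $N/K$ govern $f$. By Artin's induction theorem, the class function belonging to $f$ is a finite sum
$$\sum_la_l\operatorname{Ind}\psi_l,\qquad a_l\in\mathbb C,$$
where $\psi_l$ is a linear character of a cyclic subgroup $\mathrm{Gal}(N/K_l)$. By class field theory we regard $\psi_l$ as a Hecke character of $K_l$.

Let $\lambda$ be the Hecke character of $K$ given by $\lambda((a))=a/|a|$ for $a\equiv1\pmod3$. Then $e^{i\theta}=-\lambda(\varpi)$. Let $\chi_{l,j}$ be the primitive character attached to $\psi_l\cdot(\lambda^j\circ N_{K_l/K})$.

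For a prime $\mathfrak p$ of $K$ that is unramified in $N$, the sum of $\psi_l(\mathfrak P)$ over the primes $\mathfrak P\mid\mathfrak p$ of $K_l$ of relative degree one equals $\operatorname{Ind}\psi_l(\mathrm{Frob}_{\mathfrak p})$. Therefore
$$E_j(s)=-\sum_{l,k}(-1)^{j+k}a_l\hat P(k)\frac{L'}{L}(s,\chi_{l,j+k})+H_j(s).\tag{2.2}$$
Here $H_j$ collects the prime powers, the primes of absolute degree greater than one, and a fixed finite set of primes. It is holomorphic for $\operatorname{Re}s>1/2$ and bounded for $\operatorname{Re}s\ge2/3$, uniformly in $j$.

The poles of $L'/L$ are simple and have integer residues. This proves (i), with the ring generated by the $a_l$ and the $\hat P(k)$.

The finite conductors of the $\chi_{l,j}$ are bounded, and their gamma factors are products of factors $\Gamma_{\mathbb C}(s+|j|/2)$. By [IK, Proposition 5.7], $L(s,\chi_{l,j})$ has $O(\log(|j|+2))$ zeros $\rho$ in the critical strip with $|\operatorname{Im}\rho|\le1$. By the same proposition, for $\beta\le s\le9/10$,
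$$\frac{L'}L(s,\chi_{l,j})=\sum_\rho\frac1{s-\rho}+O(\log(|j|+2)),$$
where the sum runs over these zeros. Those with $\operatorname{Re}\rho\le1/2$ may be absorbed in the error term.

Insert this in (2.2) and collect the terms with the same $\rho$. We obtain
$$E_j(s)=\sum_\rho\frac{r_j(\rho)}{s-\rho}+O(\log(|j|+2)),\qquad\sum_\rho|r_j(\rho)|\ll\log(|j|+2),$$
where $r_j(\rho)$ is the residue of $E_j$ at $\rho$. Under the hypothesis of (ii), $r_j(\rho)=0$ whenever $\operatorname{Re}\rho>\beta$. Every remaining $\rho$ satisfies $|s-\rho|\ge s-\beta$. This proves (ii) when $s$ is not a zero of one of the $L$-functions in (2.2), and hence for all $s\in(\beta,9/10]$ by continuity. ∎

**Lemma 2.6.** *Let $-\pi=t_0<t_1<\dots<t_r=\pi$. Let $h$ be a function which, on each interval $(t_{\nu-1},t_\nu)$, is a nonzero constant multiple of $e^{i\theta/3}$ or of $e^{-i\theta/3}$. Let $P$ be a nonzero trigonometric polynomial. Then no finitely generated subring of $\mathbb C$ contains all the numbers*
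$$m_j=\int_{-\pi}^\pi P(\theta)h(\theta)e^{ij\theta}\,d\theta\qquad(j\in\mathbb Z).$$

*Proof.* Put $z_\nu=e^{it_\nu}$. Then $z_1,\dots,z_r$ are distinct and $z_0=z_r$. For an integer $a$ with $3\nmid a$ we have
$$\int_{t_{\nu-1}}^{t_\nu}e^{i(j+a/3)\theta}\,d\theta=\frac{3\big(e^{iat_\nu/3}z_\nu^j-e^{iat_{\nu-1}/3}z_{\nu-1}^j\big)}{i(3j+a)}.$$
Hence there are a finite set $S$ of integers prime to $3$ and constants $b_{a,\nu}\in\mathbb C$ such that, for all $j$,
$$m_j=\sum_{a\in S}\frac{w_a(j)}{3j+a},\qquad w_a(j)=\sum_{\nu=1}^rb_{a,\nu}z_\nu^j.\tag{2.3}$$
Since $Ph$ is nonzero in $L^2$, some $m_j$ is nonzero. We may therefore fix $a\in S$ such that $b_{a,1},\dots,b_{a,r}$ are not all zero. Put
$$D=\prod_{a'\in S,\ a'\ne a}(a'-a).$$

Suppose that a finitely generated ring $R\subset\mathbb C$ contains every $m_j$. Enlarge $R$ by adjoining all the $z_\nu$ and $b_{a',\nu}$. Adjoin also the inverses of $3D$, of the $z_\nu$, of the nonzero $b_{a,\nu}$, and of the differences $z_\nu-z_{\nu'}$ with $1\le\nu<\nu'\le r$. The ring is still finitely generated.

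Let $\mathfrak m$ be a maximal ideal of $R$. By the Nullstellensatz, $R/\mathfrak m$ is a finite field. Its characteristic $\ell$ does not divide $3D$, so we can choose $j_0$ with $\ell\mid3j_0+a$.

Take $j=j_0+\ell k$. Multiply (2.3) by $\prod_{a'\in S}(3j+a')$ and reduce modulo $\mathfrak m$. Every term containing the factor $3j+a$ vanishes, and what remains is $Dw_a(j)\equiv0$. Thus
$$\sum_{\nu=1}^rb_{a,\nu}z_\nu^{j_0}\,(z_\nu^\ell)^k\equiv0\pmod{\mathfrak m}\qquad(k=0,1,\dots,r-1).$$
The $z_\nu$ are distinct modulo $\mathfrak m$. So are the $z_\nu^\ell$, because the $\ell$-th power map is injective in characteristic $\ell$. The Vandermonde determinant now gives $b_{a,\nu}\equiv0\pmod{\mathfrak m}$ for all $\nu$. This is impossible, since one of the $b_{a,\nu}$ is a unit of $R$. ∎

## 3. Nonexistence of a governing field for the cubic Gauss sum

The root of unity in (2.1) depends on the chosen branch of the cube root. We allow any way of naming the three cube roots that changes in only finitely many directions.

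**Theorem 3.1.** *Let $-\pi=t_0<t_1<\dots<t_r=\pi$, and let $\tau_1,\dots,\tau_r$ be permutations of $\mu_3$. For $\varpi\in\mathcal P$ put*
$$u(\varpi)=\tau_\nu(\varepsilon(\varpi))\qquad\text{if }\ t_{\nu-1}<\theta\le t_\nu.$$
*Then for every Frobenian function $f$ on the primes of $K$, the set $\{\varpi\in\mathcal P:u(\varpi)\ne f(\varpi)\}$ is not negligible.*

*Proof.* Call this set $\mathcal E$, and suppose that it is negligible. By partial summation, the series $\sum_{\varpi\in\mathcal E}p^{-s}\log p$ converges for $s>\beta$, and
$$\lim_{s\downarrow\beta}\,(s-\beta)\sum_{\varpi\in\mathcal E}\frac{\log p}{p^s}=0.\tag{3.1}$$

We first express $u$ and $G$ in terms of each other. Every permutation of $\mu_3$ has the form $z\mapsto\zeta z$ or $z\mapsto\zeta\bar z$ with $\zeta\in\mu_3$. On $(t_{\nu-1},t_\nu]$ define
$$(h_1(\theta),h_2(\theta))=\begin{cases}(\zeta e^{-i\theta/3},\,0)&\text{if }\tau_\nu(z)=\zeta z,\\[2pt](0,\,\zeta e^{i\theta/3})&\text{if }\tau_\nu(z)=\zeta\bar z,\end{cases}$$
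and extend $h_1,h_2$ with period $2\pi$. By (2.1),
$$u=Gh_1+\bar Gh_2,\qquad G=u\bar h_1+\bar uh_2.\tag{3.2}$$
Put
$$Q(\theta)=\prod_{\nu=1}^r\big(1-\cos(\theta-t_\nu)\big)^2.$$
This real trigonometric polynomial vanishes to order four at each $t_\nu$. Hence $Qh_1$ and $Qh_2$ are of class $C^3$, and so belong to $W$.

Let $\phi\in W$. By (3.2) and Lemma 2.4, the series $\sum_\varpi u(\varpi)Q(\theta)\phi(\theta)p^{-s}\log p$ converges and is holomorphic for $\operatorname{Re}s>\beta$. For real $s>\beta$ set
$$B_s(\phi)=(s-\beta)\sum_\varpi u(\varpi)Q(\theta)\phi(\theta)\frac{\log p}{p^s}.$$
The two identities in (3.2) give
$$B_s(\phi)=A_s(Qh_1\phi)+\overline{A_s(Q\bar h_2\bar\phi)},\tag{3.3}$$
$$A_s(Q^2\phi)=B_s(Q\bar h_1\phi)+\overline{B_s(Q\bar h_2\bar\phi)}.\tag{3.4}$$
In particular, by (3.3), each $B_s$ is continuous on $W$.

Next we bound these functionals uniformly in $s$. Apply Lemma 2.5 with $P=Q$. Replacing $f$ by $u$ changes $E_j$ by a series supported on $\mathcal E$, whose coefficients are $O(\log p)$ uniformly in $j$. That series converges absolutely for $\operatorname{Re}s>\beta$. Therefore $E_j$ has no pole in $\operatorname{Re}s>\beta$. Lemma 2.5(ii) and (3.1) now give
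$$B_s(e_j)\ll\log(|j|+2)\qquad(j\in\mathbb Z,\ \beta<s\le9/10).$$
By continuity, $B_s(\phi)=\sum_j\hat\phi(j)B_s(e_j)$, and hence $B_s(\phi)\ll\|\phi\|$. It follows from (3.4) that
$$A_s(Q^2\phi)\ll\|\phi\|\qquad(\phi\in W,\ \beta<s\le9/10),\tag{3.5}$$
with an implied constant independent of $s$ and $\phi$.

Lemma 2.4 shows that
$$\lim_{s\downarrow\beta}A_s(Q^2\phi)=\frac{c_*}{2\pi}\int_{-\pi}^\pi Q^2\phi\,d\theta\tag{3.6}$$
for every trigonometric polynomial $\phi$. These are dense in $W$, so (3.5) extends (3.6) to all $\phi\in W$.

Now take $\phi=Q^2e_j$ in (3.3), and apply (3.6) to the functions $Qh_1e_j$ and $Q\bar h_2e_{-j}$. Since $c_*$ is real, we get
$$\lim_{s\downarrow\beta}B_s(Q^2e_j)=\frac{c_*}{2\pi}\int_{-\pi}^\pi Q^3(h_1+h_2)e^{ij\theta}\,d\theta\qquad(j\in\mathbb Z).\tag{3.7}$$
By (3.1), the left side of (3.7) is the residue at $s=\beta$ of the function $E_j$ of Lemma 2.5 formed with $P=Q^3$. By Lemma 2.5(i), these numbers lie in one finitely generated ring. This contradicts Lemma 2.6, applied with $h=h_1+h_2$ and $P=c_*Q^3/(2\pi)$. ∎

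**Corollary 3.1.** *The root of unity $\varepsilon(\varpi)$ in (2.1) is not Frobenian.*

*Proof.* Take $r=1$ and let $\tau_1$ be the identity. ∎

**Theorem 3.2.** *Let $N/\mathbb Q$ be any finite Galois extension. Then there are a conjugacy class $C\subset\mathrm{Gal}(N/\mathbb Q)$ and two different Kummer classes, each of which contains a non-negligible set of primes with Frobenius class $C$.*

*Proof.* In Theorem 3.1 take $r=2$ and $t_1=0$. Let $\tau_1$ be complex conjugation and let $\tau_2$ be the identity. By Lemma 2.1,
$$S_p=2\sqrt p\,\operatorname{Re}\big(u(\varpi)e^{i|\theta|/3}\big).$$
Since $0<|\theta|/3<\pi/3$, this gives
$$u(\varpi)=\begin{cases}1&\text{if }S_p>\sqrt p,\\ \omega^2&\text{if }|S_p|<\sqrt p,\\ \omega&\text{if }S_p<-\sqrt p.\end{cases}$$

Suppose that the assertion fails. Then, outside a negligible set, the Kummer class of $p$ is a function of its Frobenius class in $N/\mathbb Q$. As $\varpi$ has degree one, this Frobenius class is determined by that of $\varpi$ in $NK/K$. So $u$ agrees with a Frobenian function outside a negligible set, contrary to Theorem 3.1. ∎

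**Corollary 3.2.** *At least two of the three Kummer classes differ from every Frobenian set of primes by a non-negligible set.*

*Proof.* Otherwise two of the classes are Frobenian up to negligible sets. The compositum of their governing fields then contradicts Theorem 3.2. ∎

**Remark 3.1.** We expect the Kummer classes to be equidistributed among the primes $p\equiv1\pmod3$ of every Frobenius class. The argument above does not prove this, nor does it exclude that exactly one Kummer class is Frobenian. Inequalities on $\theta$ are allowed in Theorem 3.1 only in naming the roots. Rules that use unrelated Frobenian functions in different sectors are not covered.

For the sign of the quartic Gauss sum, the method would need analogues of Lemmas 2.2 and 2.3 with exponent $3/4$. The required asymptotic formula is conjectured in [DDHL], and we have not been able to prove it or to avoid it.

## 4. Criteria using binary quadratic forms and Lucas sequences

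By an *elementary condition* on a prime $p$ we mean a condition of one of the following three kinds, all of whose data are fixed.

(a) $p\equiv p_0\pmod m$.

(b) There are $x,y\in\mathbb Z$ with $p=ax^2+bxy+cy^2$ and $(x,y)\equiv(x_0,y_0)\pmod m$. Here $b^2-4ac$ is not a square.

(c) $R(w_1,\dots,w_k)\equiv0\pmod p$. Here $R$ is a polynomial with integer coefficients, and each $w_i$ has the form $q^{[p/n]}$ with $q$ a nonzero integer, $U_{[p/n]}(b,c)$ or $V_{[p/n]}(b,c)$. The parameters may vary with $i$.

The following lemma is standard. We include its proof for completeness.

**Lemma 4.1.** *The primes satisfying an elementary condition form a Frobenian set.*

*Proof.* A condition of kind (a) is governed by a cyclotomic field.

For (b), put $\Delta=b^2-4ac$ and $F=\mathbb Q(\sqrt\Delta)$. Let
$$\Lambda=2a\mathbb Z+(b+\sqrt\Delta)\mathbb Z,\qquad\xi_0=2ax_0+(b+\sqrt\Delta)y_0.$$
The condition says that some $\xi\in\xi_0+m\Lambda$ has norm $4ap$. Choose a positive integer $e$ with $e\mathcal O_F\subset m\Lambda$.

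If $p\nmid2ae\Delta$ and such a $\xi$ exists, then $(\xi)=\mathfrak a\mathfrak p$ with $\mathfrak a$ integral and $N\mathfrak p=p$. Let $\mathfrak p'$ have prime norm $p'$ and lie in the narrow ray class of $\mathfrak p$ modulo $e$. Then $\mathfrak p'=\eta\mathfrak p$, where $\eta$ is positive at all real places and multiplicatively congruent to $1$ modulo $e$. The number $\eta\xi$ is integral, is congruent to $\xi$ modulo $e\mathcal O_F$, and has norm $4ap'$. So $p'$ also satisfies the condition. Thus the narrow ray class field of $F$ modulo $e$, which is Galois over $\mathbb Q$, governs (b).

For (c), each $w_i$ is a fixed linear combination, with algebraic coefficients, of numbers $\alpha^{[p/n]}$, where the $\alpha$ are nonzero algebraic integers. Let $N/\mathbb Q$ be a finite Galois extension containing these coefficients and all $n$-th roots of the $\alpha$ that occur. Let $\sigma$ be the Frobenius element of an unramified prime $\mathfrak P\mid p$ of $N$. It determines $t=p-n[p/n]$, because $\mu_n\subset N$. If $\gamma^n=\alpha$ and $p$ is large, then
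$$\alpha^{[p/n]}=\gamma^{p-t}\equiv\sigma(\gamma)\gamma^{-t}\pmod{\mathfrak P}.$$
Hence $R(w_1,\dots,w_k)$ is congruent modulo $\mathfrak P$ to a number $x_\sigma\in N$ depending only on $\sigma$. For all but finitely many $p$, the condition is therefore equivalent to $x_\sigma=0$. ∎

**Theorem 4.1.** *Given any finite list of elementary conditions, there are two non-negligible sets of primes $p\equiv1\pmod3$, contained in different Kummer classes, such that all primes in both sets satisfy exactly the same conditions from the list.*

*Proof.* Apply Theorem 3.2 to the compositum of the governing fields given by Lemma 4.1, and discard finitely many primes. ∎

## 5. Octic and higher Gauss sums

When $\varphi(n)>2$, a much simpler argument applies to the principal branch, because the conjugates of a prime give independent angles.

Let $F=\mathbb Q(e^{2\pi i/n})$. For a prime $\mathfrak p$ of $F$ of prime norm $p\nmid n$, put
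$$g(\mathfrak p)=\frac1{\sqrt p}\sum_{x=1}^{p-1}\Big(\frac x{\mathfrak p}\Big)_ne^{2\pi ix/p}.$$
Write $g(\mathfrak p)^n=e^{i\vartheta(\mathfrak p)}$ with $-\pi<\vartheta(\mathfrak p)\le\pi$, and define $\varepsilon_n(\mathfrak p)\in\mu_n$ by
$$g(\mathfrak p)=\varepsilon_n(\mathfrak p)e^{i\vartheta(\mathfrak p)/n}.$$

**Theorem 5.1.** *Suppose that $\varphi(n)>2$. For every Frobenian function $f$ on the primes of $F$, the primes with $\varepsilon_n(\mathfrak p)\ne f(\mathfrak p)$ have lower density at least $(n-1)/(2n)$.*

*Proof.* Choose $a$ with $1<a<n-1$ and $(a,n)=1$. Let $\sigma$ be the automorphism of $F$ that raises each element of $\mu_n$ to the $a$-th power.

By Weil's theorem on Jacobi sums [W], there are unitary Hecke characters $\Phi,\Psi$ of $F$ such that, up to fixed signs,
$$\Phi(\mathfrak p)=g(\mathfrak p)^n,\qquad\Psi(\mathfrak p)=g(\sigma\mathfrak p)/g(\mathfrak p)^a.$$
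For $t\in(\mathbb Z/n\mathbb Z)^\times$ put $B(t)=t/n-[t/n]-1/2$. With a suitable indexing of the embeddings of $F$, Stickelberger's theorem shows that $\Phi^x\Psi^y$ has infinity type
$$t\longmapsto(nx-ay)B(t)+yB(at).$$

The functions $B(t)$ and $B(at)$ take the same set of values. If they were proportional, they would be equal up to sign, and $t=1$ would give $a\equiv\pm1\pmod n$. So the infinity type is nonzero whenever $(x,y)\ne(0,0)$.

Let $N$ govern $f$, and enlarge it to be Galois over $\mathbb Q$. Hecke's prime number theorem, combined with Artin induction as in Lemma 2.5, now shows that the pairs
$$\big(g(\mathfrak p)^n,\ g(\sigma\mathfrak p)/g(\mathfrak p)^a\big)$$
are equidistributed on the product of two unit circles, within each Frobenius class of $N/F$.

On such a class, $f(\mathfrak p)$ and $f(\sigma\mathfrak p)$ are constants $v$ and $v'$, with finitely many exceptions. If $f$ agrees with $\varepsilon_n$ at both $\mathfrak p$ and $\sigma\mathfrak p$, then
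$$\frac{g(\sigma\mathfrak p)}{g(\mathfrak p)^a}=v'v^{-a}e^{-ia\vartheta(\mathfrak p)/n}\,e^{i\vartheta(\sigma\mathfrak p)/n}.$$
For a given first coordinate, this confines the second coordinate to an arc of length $2\pi/n$. The resulting region has measure $1/n$, and its boundary has measure zero.

Hence the primes $\mathfrak p$ for which $f$ is correct at both $\mathfrak p$ and $\sigma\mathfrak p$ have upper density at most $1/n$. Since $\sigma$ permutes the primes of each norm, the primes at which $f$ is wrong have lower density at least $\frac12(1-1/n)$. ∎

**Remark 5.1.** Theorem 5.1 depends on the choice of the principal branch, whereas Theorem 3.1 does not. The argument of this section gives nothing when $\varphi(n)=2$.
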